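\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mf}{\mathbf}
\newcommand{\mb}{\mathbb}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathrm P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\be}{\bar\varepsilon}
\newcommand{\bZ}{\beta_{\mathbf Z}}

\begin{document}
\title{\bf Sieve M-regression for Nonlinear Time Series, a Coupling Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luo and Zhou (2026) base simultaneous inference for sieve M-estimators on a maximal inequality for dependent data in growing dimension. We give a short proof of this inequality, with the same rate and over the same range of radii. Each observation receives its own independent copy of the remote past, after which one application of the contraction principle suffices. The same coupling shortens the two results that follow the inequality. The Bahadur representation is obtained in a single convexity step, with no preliminary consistency result and no iteration. Both rates in the convex Gaussian approximation come from one Wasserstein bound, which we prove directly. We also show that the printed dependence assumption is insufficient for median regression. We supplement it by a condition that holds in every case in which Luo and Zhou verify theirs.
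\end{abstract}

\noindent{\it Keywords:} maximal inequality, coupling, contraction principle, Bahadur representation, convex Gaussian approximation

\section{Introduction}
Let $(\mf X_i,Y_i)$, $i=1,\dots,n$, be a stationary time series in $\mb R^d\times\mb R$. A conditional mean, quantile or expectile of $Y_i$ is the function $Q_0$ in a regression
\[
Y_i=Q_0(\mf X_i)+\varepsilon_i,\qquad i=1,\dots,n,
\]
and is identified by a convex loss $\rho$. The sieve M-estimator minimizes the empirical loss over the span of $K=K_n$ basis functions. Luo and Zhou (2026), henceforth LZ, study its simultaneous behavior as $K\to\infty$. Their main theorem is a maximal inequality for the empirical criterion (Theorem 3.1). It leads to a Bahadur representation (Proposition 3.2) and a Gaussian approximation (Theorem 3.3). This paper gives simpler proofs of all three, under the same numbers. No lemma of LZ is used.

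\subsection{Overview of the results and simplifications}
For the maximal inequality, LZ replace each summand by its conditional expectation given the last $m$ innovations. They control the error by a perturbation lemma for the score, and then treat a linear and a quadratic part separately. Conditioning destroys the most useful feature of the summand, namely that it is a Lipschitz function of one linear form in the parameter. We resample the remote past instead. This preserves the law of each observation, so the contraction principle applies and the estimate takes one display. No entropy condition, smoothness of the population criterion or exponential moment is needed.

For the Bahadur representation, LZ prove consistency, establish a local maximal inequality for a VC-type class, and improve the rate in three rounds. We look at the criterion only on the sphere whose center is the linear approximation and whose radius is the final rate. The growth condition of LZ makes the functions on this sphere uniformly as small as the center, so one round is enough.

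For the Gaussian approximation, LZ give two arguments, one for each rate. They rest on the limit theorems of Fang (2016) and of Mies and Steland (2023). We give one argument and quote no central limit theorem. In the last two results the logarithmic factors also improve.

Some qualifications are necessary. Read literally, Theorem 3.1 of LZ is false for median regression, as Section \ref{sec:counter} shows. We therefore add a dependence condition, (B2$'$). It follows from the printed assumptions for the least squares, expectile and $L_q$ losses. For every loss, it follows from the hypothesis that LZ use to check their own condition. We also state as assumptions several conditions that LZ use only inside their proofs; Section \ref{sec:assump} identifies each of them. Finally, the conditional form of the Gaussian approximation has an additional term, which we remove only for bases of the typical size $\sqrt K$. The bootstrap of LZ is not treated here.

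\subsection{Overview of related literature}
The dependence measure is that of Wu (2005). The coupling with a separate past for each observation is taken from H\"ormann and Kokoszka (2010); see also Berkes, H\"ormann and Schauer (2011). Symmetrization followed by contraction is the standard treatment of Lipschitz losses for independent data (Ledoux and Talagrand, 1991). From LZ we keep the splitting into $m\asymp\log n$ independent subsamples, and the idea of measuring the linear approximation in the supremum norm.

Locating the minimizer of a convex criterion from its values on a sphere is classical; see Pollard (1991), Niemiro (1992), and Hjort and Pollard (1993). For independent data, Bahadur representations in growing dimension appear in He and Shao (2000), Belloni et al.\ (2019), and Cattaneo, Feng and Shigida (2025). Our exponential bound combines an elementary self-normalized inequality, of the kind studied by Bercu and Touati (2008), with the averaging over independent subsamples of Hoeffding (1963).

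Liu, Yang and Zhou (2025) obtain convex and 2-Wasserstein approximations for time series through martingale embedding and blocking. We follow instead the score method of Bonis (2020) and Fang and Koike (2023), recently extended to martingales by Fang, Koike and Su (2026) and by Zhang and Xie (2026). The likelihood ratio in our proof is the generating function of the Hermite series used by Bonis. Leaving it unexpanded keeps the calculation short.

Section \ref{sec:prelim} sets up the model, Section \ref{sec:main} states the results, and Section \ref{sec:assump} collects the assumptions. Proofs and verifications are in the supplement that follows.

\section{Preliminaries}\label{sec:prelim}
We write $|\cdot|$ for the Euclidean and operator norms, $|\cdot|_F$ for the Frobenius norm, and $\|V\|_q=(\E|V|^q)^{1/q}$. The constants $c,C>0$, and those implicit in $\lesssim$, depend only on the model and the constants in the assumptions. Throughout, $n$ is large.

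Let $\mf b_\omega(\mf x)=\mf b(\mf x)\mf 1_{\mf x\in\mathcal D_n}\in\mb R^K$ be the sieve basis, restricted to a compact convex subset $\mathcal D_n$ of the support $\mathcal X$ of $\mf X_i$. Put
\[
\mf b_i=\mf b_\omega(\mf X_i),\qquad \xi=\xi_{K,n}=\sup_{\mf x}|\mf b_\omega(\mf x)|,\qquad t(\theta)=\sup_{\mf x}|\theta^\top\mf b_\omega(\mf x)|.
\]
Let $\theta_{0,n}$ and $\hat\theta$ minimize $\E\rho(Y_i-\theta^\top\mf b_i)$ and $\sum_i\rho(Y_i-\theta^\top\mf b_i)$, respectively, over a feasible set $\Theta$. With $\psi$ the left derivative of $\rho$, set
\[
\hat\beta=\hat\theta-\theta_{0,n},\qquad \be_i=Y_i-\theta_{0,n}^\top\mf b_i,\qquad \mf z_i=\psi(\be_i)\mf b_i,\qquad \mf Z_n=n^{-1/2}\sum_{i=1}^n\mf z_i .
\]

\subsection{Time series models}
The data have the form $(\mf X_i,Y_i)=F(\dots,\zeta_{i-1},\zeta_i)$, where $F$ is a fixed measurable function and the $\zeta_i$ are i.i.d. Our $\zeta_i$ stands for the pair of innovations in LZ. For a function $V_i$ of $(\mf X_i,Y_i)$, let $V_{i,k}$ be its value when $\zeta_{i-k}$ is replaced by an independent copy. Its dependence measure is $\delta_V(k,q)=\|V_i-V_{i,k}\|_q$.

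\section{The Simultaneous Behavior of the Sieve M-estimators}\label{sec:main}
\subsection{Empirical process under dependence}
Define
\[
L_i(\beta)=\rho(\be_i-\beta^\top\mf b_i)-\rho(\be_i),\qquad \mb P_n(\beta)=\frac1n\sum_{i=1}^nL_i(\beta),\qquad \mb P(\beta)=\E L_i(\beta).
\]

\begin{theorem}\label{thm:max}
Assume (A1)--(A3), (B1), (B2) and (B2$'$). If $r_n\gtrsim n^{-1/2}$ and $r_n\xi\le1$, then
\[
\E\sup_{|\beta|\le r_n}|\mb P_n(\beta)-\mb P(\beta)|\le Cr_n\,\xi\sqrt{\frac{\log n}{n}}.
\]
\end{theorem}

LZ state the bound with $\xi\vee\sqrt K$ in place of $\xi$, for $r_n\xi=o(1)$.

\subsection{Bahadur representation}
Let $\bar\Xi_n(x\mid\mf X_i)=\E[\psi(\be_i+x)-\psi(\be_i)\mid\mf X_i]$ and $\bar Q_n=\E[\bar\Xi_n'(0\mid\mf X_i)\mf b_i\mf b_i^\top]$.

\begin{proposition}\label{prop:bah}
Under the assumptions of Section \ref{sec:assump}, suppose $\xi(K/n)^{\eta/4}\log^2n=o(1)$. With probability tending to one,
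\begin{equation}\label{eq:bah}
\left|\hat\beta-\frac{\bar Q_n^{-1}\mf Z_n}{\sqrt n}\right|\le C\left(\frac{\xi^2}{K}\right)^{\eta/2}\left(\frac{K\log^2n}{n}\right)^{(\eta+2)/4}.
\end{equation}
If also $\xi\lesssim\sqrt K$ and $\|\mf z_i\|_q\lesssim\xi$ for some $q\ge4$, then \eqref{eq:bah} fails with probability $O\big(n^{-1}+n(K\log^2n/n)^{q/2}\big)$.
\end{proposition}

Since $K\lesssim\xi^2$ and $\eta\le2$, the bound is $O\big((\xi^2/n)^{(\eta+2)/4}\log^{(\eta+2)/2}n\big)$. This is the rate of LZ with half the power of the logarithm.

\subsection{Gaussian approximation}
Let $\mathcal A$ be the class of convex Borel subsets of $\mb R^K$, and let $\mathcal K(\mf U,\mf V)=\sup_{A\in\mathcal A}|\pr(\mf U\in A)-\pr(\mf V\in A)|$. The rate of LZ is $\gamma=\min\{\gamma_1,\gamma_2\}$, where
\[
\gamma_1=K^{\frac{q-1}{4(q+5)}}\xi^{\frac{3q}{q+5}}n^{\frac{4-q}{2(q+5)}},\qquad
\gamma_2=K^{\frac12+\frac4{3q}(\frac1q-1)}\xi^{\frac23}n^{-\frac13+\frac2q(1-\frac1{3q})}.
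\]

\begin{theorem}\label{thm:ga}
Assume (A1)--(A3), (B1), (B2), $\E\mf z_i=0$, and $\|\mf z_i\|_q\lesssim\xi$ for some $q>4$. Suppose the eigenvalues of $\Sigma_{\mf Z}=\operatorname{Cov}(\mf Z_n)$ are at least $c$, and let $\mf G_n\sim N(0,\Sigma_{\mf Z})$.
\begin{itemize}
\item[(i)] $\mathcal K(\mf Z_n,\mf G_n)=O(\gamma)$.
\item[(ii)] Let all assumptions of Section \ref{sec:assump} hold. For $1\le g_n\le\sqrt{\log n}$, let $\mathcal B_n$ be the event that the left side of \eqref{eq:bah} is at most $g_n(K/n)^{(\eta+2)/4}\log^{\eta+2}n$. Then
\[
\sup_{A\in\mathcal A}\left|\pr(\sqrt n\hat\beta\in A\mid\mathcal B_n)-\pr(\bar Q_n^{-1}\mf G_n\in A)\right|\lesssim K^{\frac{\eta+3}6}n^{-\frac\eta6}\log^3n+\gamma+\pr(\mathcal B_n^c).
\]
The same bound holds without conditioning. If $\xi\lesssim\sqrt K$, the last term can be dropped.
\end{itemize}
\end{theorem}

Part (i) removes a factor $\log^3n$ from the bound of LZ. In part (ii), LZ do not include the cost $\pr(\mathcal B_n^c)$ of conditioning. We recover their bound when $\xi\lesssim\sqrt K$, which is the case in which they assert that $\pr(\mathcal B_n)\to1$.

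\section{Definitions and assumptions}\label{sec:assump}
The loss is convex, and $|\psi(x)-\psi(y)|\le M_1+M_2|x-y|$ for all $x,y$. Write $\Psi(x)=\rho(x+1)-\rho(x-1)$, and fix $\chi\in(0,1)$. We keep the labels of LZ.
\begin{itemize}\itemsep0pt
\item[(A1)] $K$, $\xi$ and the Lipschitz constant $\Delta$ of $\mf b_\omega$ on $\mathcal X$ are $O(n^C)$.
\item[(A2)] The eigenvalues of $\E\mf b_i\mf b_i^\top$ lie in $[c,C]$.
\item[(A3)] $\Theta=\{\theta:t(\theta)\le C_\Theta\}$ for a constant $C_\Theta$.
\item[(B1)] $\delta_{\mf X}(k,1)=O(\chi^k)$.
\item[(B2)] $\delta_{\psi(\be)}(k,4)=O(\chi^k)$.
\item[(B2$'$)] $\delta_{\Psi(\be)}(k,1)=O(\chi^k)$.
\end{itemize}
Condition (B2$'$) asks of a difference of $\rho$ what (B2) asks of its derivative. In (A1), LZ define $\Delta$ by the gradient on $\mathcal D_n$ and then use it as a Lipschitz constant on $\mathcal X$. This is automatic when $\mathcal D_n=\mathcal X$, and Section \ref{sec:verify} treats a jump at $\partial\mathcal D_n$. We often use the following consequences of (A2):
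\[
K\lesssim\xi^2,\qquad |\beta|\lesssim t(\beta)\le\xi|\beta|.
\]

The remaining conditions play no role in Theorem \ref{thm:max}.
\begin{itemize}\itemsep0pt
\item[(B3)] (i) $\big|\E[\bar\Xi_n(\theta^\top\mf b_i\mid\mf X_i)\mf b_i]-\bar Q_n\theta\big|\lesssim t(\theta)|\theta|$ for $|\theta|\le c$.\\
(ii) The eigenvalues of $\bar Q_n$ lie in $[c,C]$.\\
(iii) For some $\eta\in(0,2]$ and all $0<u\le c$, $\big|\E[\{\psi(\be_i+u)-\psi(\be_i-u)\}^2\mf b_i\mf b_i^\top]\big|\lesssim u^\eta$.
\item[(C1)] $t(\theta_{0,n})\le C_\Theta-c$ and $\E\mf z_i=0$.
\item[(C2)] $|\E\mf z_i\mf z_i^\top|\lesssim1$ and $\operatorname{diam}\mathcal D_n=O(n^C)$.
\end{itemize}
Condition (B3)(i) is the first of the three expansions assumed by LZ. The others are stated in the form in which LZ use or verify them, and we do not claim Proposition \ref{prop:bah} under their literal wording. Specifically, LZ use (B3)(ii) and (C1) in proving consistency. They use (C2) in the variance and covering bounds for $t(\mf Z_n)$. Their printed (B3)(iii) has the same vector in the shift and in the weight, but their proof applies it with different vectors. They verify it through the bound $\E[\{\psi(\be_i+u)-\psi(\be_i-u)\}^2\mid\mf X_i]\lesssim u^\eta$, which implies our version by (A2). Their entropy assumption (A4) is never needed.

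\clearpage
\appendix
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
Section \ref{sec:proofs} contains the proofs, followed by two auxiliary lemmas and the standard inequalities that we quote. Section \ref{sec:app} verifies the dependence assumptions and gives the counterexample. We write $\ell=\log n$.

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:max}}\label{sec:coupling}
\paragraph{Coupling.}
For each $i$, take a separate independent copy of the innovation sequence. Define $(\mf X_i^*,Y_i^*)$ by keeping $\zeta_{i-m+1},\dots,\zeta_i$ and taking all earlier innovations from the $i$th copy. A star marks any quantity computed from these data. Each starred observation has the original law. Within each of the residue classes $I_1,\dots,I_m$ of $\{1,\dots,n\}$ modulo $m$, the starred observations are i.i.d.

Replacing the innovations one at a time gives
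\begin{equation}\label{eq:tele}
\|V_i-V_i^*\|_q\le\sum_{k\ge m}\delta_V(k,q).
\end{equation}
Here Fatou's lemma justifies the limit, since $V_i$ is a limit in probability of functions of finitely many innovations. For $m=0$, \eqref{eq:tele} and (B2) show that $\psi(\be_i)$ has a fourth moment. This moment is bounded in $n$, because $|\be_i-Y_i|\le C_\Theta$ and the law of $Y_i$ is fixed.

Write $L_i(\beta)=\varphi_i(\beta^\top\mf b_i)$ with $\varphi_i(v)=-\int_0^v\psi(\be_i-u)\dd u$. On $[-1,1]$, the function $\varphi_i$ has Lipschitz constant $A_i=|\psi(\be_i)|+M_1+M_2$, and $\|A_i\|_4\lesssim1$. Since $\psi$ is monotone,
\[
\sup_{|v|\le1}|\varphi_i(v)-\varphi_i^*(v)|\le\int_{-1}^1|\psi(\be_i-u)-\psi(\be_i^*-u)|\dd u=|\Psi(\be_i)-\Psi(\be_i^*)|.
\]
Hence, for $t(\beta)\le1$,
\begin{align*}
|L_i(\beta)-L_i^*(\beta)|&\le|\Psi(\be_i)-\Psi(\be_i^*)|+CA_i|\mf b_i-\mf b_i^*|,\\
|\mf z_i-\mf z_i^*|&\le\xi|\psi(\be_i)-\psi(\be_i^*)|+A_i|\mf b_i-\mf b_i^*|.
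\end{align*}
Also $\|\mf b_i-\mf b_i^*\|_4^4\le(2\xi)^3\Delta\|\mf X_i-\mf X_i^*\|_1$. By \eqref{eq:tele} and H\"older's inequality, we can fix $m=\lceil C\ell\rceil$ so that
\begin{equation}\label{eq:couple}
\E\sup_{t(\beta)\le1}|L_i(\beta)-L_i^*(\beta)|\le n^{-5},\qquad \|\mf z_i-\mf z_i^*\|_2\le n^{-5}.
\end{equation}
Only the first of these bounds uses (B2$'$).

\paragraph{Contraction.}
If $|\beta|\le r_n$, then $t(\beta)\le1$. Let $\epsilon_i$ be independent random signs. For each residue class $I$, Lemma \ref{lem:std}(a) gives
\begin{align*}
\E\sup_{|\beta|\le r_n}\Big|\sum_{i\in I}\{L_i^*(\beta)-\mb P(\beta)\}\Big|
&\le2\,\E\sup_{|\beta|\le r_n}\Big|\sum_{i\in I}\epsilon_i\varphi_i^*(\beta^\top\mf b_i^*)\Big|\\
&\le4r_n\,\E\Big|\sum_{i\in I}\epsilon_iA_i^*\mf b_i^*\Big|\le4r_n\xi\|A_1\|_2\sqrt{\#I}.
\end{align*}
Sum over the classes, use $\sum_j\sqrt{\#I_j}\le\sqrt{mn}$, and divide by $n$. With \eqref{eq:couple}, the expectation in the theorem is at most $4r_n\xi\|A_1\|_2\sqrt{m/n}+n^{-5}$. The last term is negligible because $r_n\xi\gtrsim n^{-1/2}$. \qed

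\subsection{Bahadur representation}
\noindent{\it Proof of Proposition \ref{prop:bah}.}
Put $\bZ=\bar Q_n^{-1}\mf Z_n/\sqrt n$. For large constants $C_1$ and $C_2$, chosen in that order, let
\[
r=C_1\ell\sqrt{K/n},\qquad a=r\min\{\xi^2/K,\ \xi\},\qquad \nu=C_2\,ra^{\eta/2}.
\]
It suffices to show that $|\hat\beta-\bZ|\le\nu$. From $K\lesssim\xi^2$ we get $a\gtrsim\xi\ell/\sqrt n\gtrsim r$. Since $\eta\le2$, the growth condition gives
\begin{equation}\label{eq:growth}
K\ell^2/\sqrt n\to0,\qquad a\le\xi r\to0,\qquad \xi\nu/a\lesssim\xi r^{\eta/2}\to0.
\end{equation}

\paragraph{The center.}
We first show that, with high probability,
\begin{equation}\label{eq:center}
|\bZ|\le r,\qquad t(\bZ)\le a.
\end{equation}
Take a $c/(1+\Delta)$-net of $\mathcal D_n$ with $n^{O(1)}$ points. As $|\beta|\lesssim t(\beta)$, for small $c$ the maximum of $|\beta^\top\mf b_\omega(\mf x)|$ over the net is at least $t(\beta)/2$, for every $\beta$. Apply Lemma \ref{lem:exp} to the functions $\mf b_\omega(\mf x)^\top\bar Q_n^{-1}\mf z_i$, with $\mf x$ in the net, $\mf w_i=\mf z_i$, $\kappa=C\xi$ and $\sigma=C\xi/\sqrt K$. Together with \eqref{eq:couple}, this gives
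\begin{equation}\label{eq:supnorm}
t(\bZ)\le C\ell\sqrt{K/n}\;\xi^2/K
\end{equation}
outside an event of probability $O(n^{-1}+n(K\ell^2/n)^{q/2})$, whenever $\|\mf z_i\|_q\lesssim\xi$. The value $q=4$ is always allowed, and the probability then tends to zero by \eqref{eq:growth}.

Splitting into residue classes gives $\E|\bZ|^2\lesssim mK/n=o(r^2)$. Since $t(\bZ)\le\xi|\bZ|$, \eqref{eq:center} holds with probability tending to one. If $\xi\lesssim\sqrt K$, then \eqref{eq:supnorm} alone implies \eqref{eq:center}, because $|\bZ|\lesssim t(\bZ)$.

\paragraph{The increments.}
Define
\[
R_i(\beta)=L_i(\beta)+\beta^\top\mf z_i=\int_0^{\beta^\top\mf b_i}\{\psi(\be_i)-\psi(\be_i-u)\}\dd u,
\qquad \mb G(\beta)=\frac1n\sum_{i=1}^nR_i(\beta)-\mb P(\beta).
\]
The process $\mb G$ is centered, and $\mb P_n(\beta)=\mb P(\beta)-\beta^\top\bar Q_n\bZ+\mb G(\beta)$. Let $S$ be the set of pairs $(\beta,\beta')$ with $t(\beta),t(\beta')\le2a$ and $|\beta'-\beta|\le\nu$. Whenever $t(\beta),t(\beta')\le2a$, monotonicity of $\psi$ gives
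\[
|R_i(\beta')-R_i(\beta)|\le|(\beta'-\beta)^\top\mf w_i|,\qquad \mf w_i=\{\psi(\be_i+2a)-\psi(\be_i-2a)\}\mf b_i.
\]
By (B3)(iii), Lemma \ref{lem:exp} applies to these increments with $\kappa=\nu$ and $\sigma=Ca^{\eta/2}$. Its tail term vanishes for large $C$, since $|\mf w_i|\lesssim\xi\lesssim a\sqrt n/\ell$. Apply it on an $n^{-5}$-net of $S$, which has $n^{O(K)}$ points. The increments are $C\xi$-Lipschitz on $S$, so discretization costs at most $n^{-3}$. Removing the stars costs at most $n^{-3}$ as well, by \eqref{eq:couple} and Markov's inequality. Thus, with probability $1-O(n^{-1})$,
\begin{equation}\label{eq:incr}
\sup_S|\mb G(\beta')-\mb G(\beta)|\le C\nu a^{\eta/2}\sqrt{mK\ell/n}+2n^{-3}\le C\nu ra^{\eta/2},
\end{equation}
where the constants do not depend on $C_2$.

\paragraph{Convexity.}
Assume \eqref{eq:center} and \eqref{eq:incr}, and let $|h|=\nu$. By \eqref{eq:growth}, $t(\bZ+sh)\le a+\xi\nu\le2a$ for $0\le s\le1$. Using $\E\mf z_i=0$ and (B3)(i),
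\begin{align*}
\mb P(\bZ+h)-\mb P(\bZ)&=-\int_0^1h^\top\E\big[\bar\Xi_n(\theta^\top\mf b_i\mid\mf X_i)\mf b_i\big]\Big|_{\theta=-\bZ-sh}\dd s\\
&=h^\top\bar Q_n\bZ+\tfrac12h^\top\bar Q_nh+O\big(a(r+\nu)\nu\big).
\end{align*}
The linear terms cancel in $\mb P_n$, and $a\le a^{\eta/2}$. Therefore
\[
\mb P_n(\bZ+h)-\mb P_n(\bZ)\ge(c-Ca)\nu^2-C\nu ra^{\eta/2}=(c-Ca-C/C_2)\nu^2>0
\]
for large $C_2$. By convexity, $\mb P_n(\beta)>\mb P_n(\bZ)$ whenever $|\beta-\bZ|\ge\nu$. But $\theta_{0,n}+\bZ\in\Theta$ by (C1), so $\mb P_n(\hat\beta)\le\mb P_n(\bZ)$. Hence $|\hat\beta-\bZ|<\nu$. \qed

\subsection{Gaussian approximation}
\noindent{\it Proof of Theorem \ref{thm:ga}.}
We may assume $\gamma\le1$. Put $\bar\gamma=n^{-1/(q+1)}\gamma$. The only property of the rate that we need is
\begin{equation}\label{eq:J}
J:=K^{(3q-4)/4}\xi^qn^{1-q/2}\lesssim\gamma^{q+1}/n=\bar\gamma^{q+1}.
\end{equation}
It follows from the identities
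\[
J=K^{(2q-3)/4}\xi^{-2q}n^{-1}\gamma_1^{q+5}=K^{1-2/q}n^{1/q-2}\gamma_2^{3q/2},
\]
because $K\lesssim\xi^2$, $3q/2\ge q+1$, and $\gamma_2\le1$ forces $\xi^2\le n$. In turn, \eqref{eq:J} implies $K\lesssim n$ and $\bar\gamma\gtrsim n^{-1/2}$.

\paragraph{Proof of (i).}
Let $\pi=\bar\gamma\sqrt nK^{-3/4}$, and let $\bar{\mf Z}$ be $n^{-1/2}\sum_i\mf z_i^*\mf 1_{|\mf z_i^*|\le\pi}$ minus its mean. Set $\mf V=\Sigma_{\mf Z}^{-1/2}\mf Z_n$ and $\bar{\mf V}=\Sigma_{\mf Z}^{-1/2}\bar{\mf Z}$. Splitting into residue classes and using \eqref{eq:couple},
\[
K^{1/2}\|\mf V-\bar{\mf V}\|_2^2\lesssim mK^{1/2}\xi^q\pi^{2-q}+n^{-8}=mJ\bar\gamma^{2-q}+n^{-8}\lesssim m\bar\gamma^3\to0.
\]
Let $\Gamma=\operatorname{Cov}(\bar{\mf V})$. The triangle inequality in each coordinate of an eigenbasis of $\Gamma$ gives $|\Gamma^{1/2}-I|_F\le\|\mf V-\bar{\mf V}\|_2$. So $\mf W=\Gamma^{-1/2}\bar{\mf V}$ is well defined and has identity covariance. Since $\|\bar{\mf V}-\mf W\|_2=|\Gamma^{1/2}-I|_F$, we have $K^{1/2}\|\mf V-\mf W\|_2^2\lesssim m\bar\gamma^3$.

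Regard $\zeta_i$ and the $i$th copy of the past as one innovation. Then Lemma \ref{lem:wass} applies to $\mf W$ with $B=C\bar\gamma K^{-3/4}$ and $p=q+1$. It gives a coupling with a standard Gaussian vector $\mf N$ such that $K^{1/4}\|\mf W-\mf N\|_{q+1}\lesssim\ell^4\bar\gamma$. Apply \eqref{eq:smooth} twice with $\epsilon=\gamma K^{-1/4}$, and use Markov's inequality:
\[
\mathcal K(\mf Z_n,\mf G_n)=\mathcal K(\mf V,\mf N)\lesssim\gamma+\frac{m\bar\gamma^3}{\gamma^2}+\frac{\ell^{4(q+1)}}n\lesssim\gamma.
\]

\paragraph{Proof of (ii).}
Let $y=K^{(\eta+3)/6}n^{-\eta/6}$. We may assume $y\ell^3\le1$. On $\mathcal B_n$,
\[
K^{1/4}\big|\Sigma_{\mf Z}^{-1/2}\bar Q_n\sqrt n\hat\beta-\mf V\big|\lesssim g_ny^{3/2}\ell^{\eta+2}\le y\ell^3.
\]
The unconditional bound follows from \eqref{eq:smooth}, part (i), and the affine invariance of $\mathcal K$. Conditioning on $\mathcal B_n$ changes any probability by at most $\pr(\mathcal B_n^c)$. If $\xi\lesssim\sqrt K$, then $\xi(K/n)^{\eta/4}\ell^2\lesssim y^{3/2}\ell^2\to0$. Proposition \ref{prop:bah} and \eqref{eq:J} then give $\pr(\mathcal B_n^c)\lesssim n^{-1}+\ell^qJ\lesssim\ell^q/n\lesssim\gamma$. \qed

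\subsection{Lemma for the Bahadur representation}
\begin{lemma}\label{lem:exp}
Let $\mathcal F$ be a finite set of real functions. Write $f_i=f(\mf X_i,Y_i)$, and let $\mf w_i=\mf w(\mf X_i,Y_i)\in\mb R^K$. Suppose $|\E\mf w_i\mf w_i^\top|\le\sigma^2$, and $|f_i|\le|v_f^\top\mf w_i|$ for fixed vectors with $|v_f|\le\kappa$. Outside an event of probability at most $2/n+n\pr(|\mf w_1|>\sigma\sqrt n/\ell)$,
\[
\max_{f\in\mathcal F}\Big|\frac1n\sum_{i=1}^n(f_i^*-\E f_i)\Big|\le C\kappa\sigma\sqrt{\frac{m\log(2n\,\#\mathcal F)}n}.
\]
\end{lemma}

\begin{proof}
Replace by zero those $\mf w_i^*$ whose norm exceeds $\sigma\sqrt n/\ell$. In each residue class, apply Lemma \ref{lem:std}(b) with $L=n\sigma^2/\ell^2$ and $s=Cn\sigma^2/m$. For large $C$ we have $mK2^{-s/L}\le1/n$. So $|\sum_i\mf w_i^*\mf w_i^{*\top}|\le Cn\sigma^2$, except with probability $1/n+n\pr(|\mf w_1|>\sigma\sqrt n/\ell)$. When this bound holds,
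\[
\sum_i(f_i^{*2}+\E f_i^2)\le v:=(C+1)n\kappa^2\sigma^2\qquad\text{for all }f\in\mathcal F.
\]
For all real $y$ we have $e^{y-y^2}\le1+y+y^2$; consider $y\le1$ and $y>1$ separately. Hence $H_i=\lambda(f_i^*-\E f_i)-\lambda^2(f_i^{*2}+\E f_i^2)$ satisfies $\E e^{H_i}\le1$ for every real $\lambda$. By Jensen's inequality and independence within classes,
\[
\E\exp\Big(\frac1m\sum_{i=1}^nH_i\Big)\le\frac1m\sum_{j=1}^m\E\exp\Big(\sum_{i\in I_j}H_i\Big)\le1.
\]
Take $x=\log(2n\,\#\mathcal F)$ and $\lambda=\pm\sqrt{mx/v}$. With probability at least $1-1/n$, we have $\sum_iH_i\le mx$ for both signs and all $f$. On the intersection of the two events, $|\sum_i(f_i^*-\E f_i)|\le2\sqrt{mxv}$.
\end{proof}

\subsection{Lemma for the convex Gaussian approximation}
Let $\mathcal W_p(\mf U,\mf V)$ be the minimum of $\|\mf U-\mf V\|_p$ over all couplings, and let $\mf N\sim N(0,I_K)$.

\begin{lemma}\label{lem:wass}
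Let $(\tilde\zeta_i)$ be independent. Let $\mf y_i\in\mb R^K$ be a centered function of $\tilde\zeta_{i-m+1},\dots,\tilde\zeta_i$ with $|\mf y_i|\le B$. Suppose that $\mf W=\sum_{i=1}^n\mf y_i$ has identity covariance and that $u=4m^2B\le1$. Then, for $p\ge2$,
\[
\mathcal W_p(\mf W,\mf N)\le C_p\,mu\sqrt K\log(2/u).
\]
\end{lemma}

\begin{proof}
Constants may depend on $p$. Write $\mf W=\sum_j\mf d_j$ as a sum of martingale differences for the filtration of $(\tilde\zeta_j)$. Only $\mf y_j,\dots,\mf y_{j+m-1}$ contribute to $\mf d_j$. Thus $\mf d_j$ is a function of $\tilde\zeta_{j-m+1},\dots,\tilde\zeta_j$, and $|\mf d_j|\le2mB$. Put $\mf U_j=\sum_{|k-j|<m}\mf d_k$. Then $|\mf U_j|\le u$, and $\mf W-\mf U_j$ is independent of $\mf d_j$. By orthogonality,
\begin{equation}\label{eq:orth}
\sum_j\E\mf d_j\mf U_j^\top=\sum_j\E\mf d_j\mf d_j^\top=I,\qquad \sum_j\E|\mf U_j|^2\le2mK.
\end{equation}
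Also $\sum_j\E|\mf d_j|^p\le\sum_j\E|\mf d_j|^2=K$. Lemma \ref{lem:std}(c), applied in each residue class, gives $\|\mf W\|_p\lesssim m\sqrt K$. The range $s\le u$ of the integral in Lemma \ref{lem:std}(d) therefore contributes $O(mu\sqrt K)$.

Now fix $s>u$, take $\mf N$ independent of the data, and set
\[
\Lambda_j=\exp\Big(-\frac{\mf U_j^\top\mf N}s-\frac{|\mf U_j|^2}{2s^2}\Big),\qquad \vartheta_j=\Lambda_j-1+\frac{\mf U_j^\top\mf N}s,\qquad \mf T_j=\mf d_j(1-\Lambda_j).
\]
The likelihood ratio $\Lambda_j$ shifts $\mf N$ by $-\mf U_j/s$. For bounded measurable $f$, it follows that
\[
\E[\mf d_j\Lambda_jf(\mf W+s\mf N)]=\E[\mf d_jf(\mf W-\mf U_j+s\mf N)]=0.
\]
So, given $\mf W+s\mf N$, the vector $\mf W-\mf N/s$ has the same conditional mean as
\begin{equation}\label{eq:score}
\sum_j\mf T_j-\frac{\mf N}s=\sum_j\{\mf T_j-\E(\mf T_j\mid\mf N)\}-\sum_j\E(\mf d_j\vartheta_j\mid\mf N),
\end{equation}
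where the equality uses \eqref{eq:orth}. Given the data, $\mf U_j^\top\mf N/s$ is normal with standard deviation $|\mf U_j|/s\le1$. By Taylor's formula, the $L^p$ norms of $1-\Lambda_j$ and $\vartheta_j$ over $\mf N$ are $O(u/s)$ and $O(|\mf U_j|^2/s^2)$, respectively.

Given $\mf N$, the $\mf T_j$ are independent within residue classes modulo $3m$. Apply Lemma \ref{lem:std}(c) conditionally on $\mf N$, and then Minkowski's integral inequality. The first sum on the right of \eqref{eq:score} has $L^p$ norm at most
\[
Cm\Big\{\Big\|\sum_j\E(|\mf T_j|^2\mid\mf N)\Big\|_{p/2}^{1/2}+\Big(\sum_j\E|\mf T_j|^p\Big)^{1/p}\Big\}\lesssim\frac{mu\sqrt K}s.
\]
For the second sum, note that $\sum_j\E(v^\top\mf d_j)^2=1$ for every unit vector $v$. By the Cauchy--Schwarz inequality, its length is at most $\{\sum_j\E(\vartheta_j^2\mid\mf N)\}^{1/2}$. By Minkowski's inequality again, its $L^p$ norm is at most
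\[
Cs^{-2}\Big(\sum_j\E|\mf U_j|^4\Big)^{1/2}\lesssim\frac{u\sqrt{mK}}{s^2}.
\]
Hence $\|\E(s\mf W-\mf N\mid\mf W+s\mf N)\|_p\lesssim mu\sqrt K(1+1/s)$. Integrating against $(1+s^2)^{-3/2}$ over $s>u$ completes the proof.
\end{proof}

\subsection{Standard inequalities}
\begin{lemma}\label{lem:std}
The following facts are known.
\begin{itemize}
\item[(a)] (Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.12.) For independent $W_i$ and independent random signs $\epsilon_i$,
\[
\E\sup_f\Big|\sum_i\{f(W_i)-\E f(W_i)\}\Big|\le2\,\E\sup_f\Big|\sum_i\epsilon_if(W_i)\Big|.
\]
If $\varphi_1,\dots,\varphi_k$ vanish at $0$, $\varphi_i$ is $A_i$-Lipschitz on $[-1,1]$, and $T\subset[-1,1]^k$, then $\E\sup_{v\in T}|\sum_i\epsilon_i\varphi_i(v_i)|\le2\,\E\sup_{v\in T}|\sum_i\epsilon_iA_iv_i|$.
\item[(b)] (Tropp, 2012, Theorem 1.1.) If $M_i$ are independent positive semidefinite $K\times K$ matrices with $|M_i|\le L$, then $\pr(|\sum_iM_i|\ge s)\le K2^{-s/L}$ for $s\ge6|\sum_i\E M_i|$.
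\item[(c)] (Rosenthal's inequality; Pinelis, 1994.) For independent centered vectors in a Hilbert space and $p\ge2$,
$\|\sum_i\mf V_i\|_p\le C_p\{(\sum_i\E|\mf V_i|^2)^{1/2}+(\sum_i\E|\mf V_i|^p)^{1/p}\}$.
\item[(d)] (Otto and Villani, 2000, Lemma 2; Ledoux, Nourdin and Peccati, 2015, (3.8).) If $\mf W$ is bounded and independent of $\mf N$, and $p\ge2$, then
\[
\mathcal W_p(\mf W,\mf N)\le\int_0^\infty\frac{\|\E(s\mf W-\mf N\mid\mf W+s\mf N)\|_p}{(1+s^2)^{3/2}}\dd s.
\]
This is the integrated score along the Ornstein--Uhlenbeck flow, in the variable $s=(e^{2t}-1)^{1/2}$.
\item[(e)] (Ball, 1993; Bentkus, 2003.) The $\epsilon$-neighborhood of the boundary of a convex set has standard Gaussian measure at most $CK^{1/4}\epsilon$. Since inner and outer parallel sets are convex, any random vectors $\mf U,\mf V$ on one probability space satisfy
\begin{equation}\label{eq:smooth}
\mathcal K(\mf U,\mf N)\le\mathcal K(\mf V,\mf N)+\pr(|\mf U-\mf V|>\epsilon)+CK^{1/4}\epsilon.
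\end{equation}
\end{itemize}
\end{lemma}

\section{Appendix}\label{sec:app}
\subsection{Verification of the dependence assumptions}\label{sec:verify}
\paragraph{General losses.}
Almost everywhere, $\Psi'(x)=\psi(x+1)-\psi(x-1)\in[0,M_1+2M_2]$. So (B2$'$) follows from $\delta_{\be}(k,1)=O(\chi^k)$. For each of their losses, LZ (Section B.1.1) derive (B2) from this bound or from its $L^4$ version.

\paragraph{Least squares, expectile and $L_q$ losses.}
For the first two, $\psi'$ is bounded away from zero. For $\rho(x)=|x|^q$ with $1<q<2$, we have $\Psi'(x)\lesssim\min\{1,|x|^{q-2}\}\lesssim\psi'(x)$. In all three cases $|\Psi(x)-\Psi(y)|\lesssim|\psi(x)-\psi(y)|$, so (B2) implies (B2$'$).

\paragraph{A jump at the boundary.}
Suppose $\mf b_\omega$ is $\Delta$-Lipschitz only on $\mathcal D_n$. The bound on $\|\mf b_i-\mf b_i^*\|_4^4$ then gains $\xi^4$ times the probability that exactly one of $\mf X_i,\mf X_i^*$ lies in $\mathcal D_n$. If $\mf X_i$ has a bounded density, convexity of $\mathcal D_n$ bounds this probability, for $0<s\le1$, by
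\[
Csn^{d-1}+\pr(|\mf X_i|>n)+\|\mf X_i-\mf X_i^*\|_1/s.
\]
Take $s=\chi^{m/2}$. Under the exponential moment assumed by LZ, \eqref{eq:couple} still holds, and the proofs are otherwise unchanged.

\subsection{An example in which Assumption (B2) is insufficient}\label{sec:counter}
Take $\rho(x)=|x|/2$. Let the $X_i$ be i.i.d.\ uniform on $\mathcal D_n=[0,1]$. Use the orthonormal trigonometric basis with $b_1=1$ and odd $K\asymp\log n$, so that $\xi=\sqrt K$. Let $U_i,V_i$ be independent standard normal variables, independent of the covariates, and define
\[
Y_i=\frac{U_i}{2+S_i},\qquad S_i=\operatorname{sign}\Big(\sum_{k\ge0}(k+1)^{-9/16}V_{i-k}\Big).
\]
Then $\theta_{0,n}=0$ and $\be_i=Y_i$. The scores $\psi(\be_i)=\operatorname{sign}(U_i)/2$ depend only on the current innovation, so (B2) holds. The error is independent of $X_i$ and has a positive, bounded, Lipschitz density, so (B3) holds with $\eta=1$, in LZ's form as well as ours. Conditions (A1)--(A3) and (B1) are immediate, and (A4) holds for this loss in the VC sense in which LZ verify it.

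The Gaussian process inside the sign has correlation at least $c(k+1)^{-1/8}$ at lag $k$. By the arcsine formula, so does $(S_i)$. Hence $\bar S=n^{-1}\sum_iS_i$ satisfies $\E|\bar S|\ge\E\bar S^2\gtrsim n^{-1/8}$.

Let $r_n=n^{-1/8}$ and $\beta=(r_n,0,\dots,0)^\top$. With $\Phi$ the standard normal distribution function, $\E[L_i(\beta)\mid(S_j)]=\int_0^{r_n}\{\Phi((2+S_i)u)-\frac12\}\dd u$. Since $S_i=\pm1$, Jensen's inequality gives
\[
\E|\mb P_n(\beta)-\mb P(\beta)|\ge\frac{\E|\bar S|}2\int_0^{r_n}\{\Phi(3u)-\Phi(u)\}\dd u\gtrsim r_n^2n^{-1/8}=r_nn^{-1/4}.
\]
This is of larger order than $r_n\xi\sqrt{\log n/n}$, although $r_n\xi\to0$. Theorem \ref{thm:max} therefore fails if (B2$'$) is simply omitted.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Ball, K. (1993). The reverse isoperimetric problem for Gaussian measure. {\it Discrete Comput.\ Geom.} 10, 411--420.

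Belloni, A., Chernozhukov, V., Chetverikov, D. and Fern\'andez-Val, I. (2019). Conditional quantile processes based on series or many regressors. {\it J.\ Econometrics} 213, 4--29.

Bentkus, V. (2003). On the dependence of the Berry--Esseen bound on dimension. {\it J.\ Statist.\ Plann.\ Inference} 113, 385--402.

Bercu, B. and Touati, A. (2008). Exponential inequalities for self-normalized martingales with applications. {\it Ann.\ Appl.\ Probab.} 18, 1848--1869.

Berkes, I., H\"ormann, S. and Schauer, J. (2011). Split invariance principles for stationary processes. {\it Ann.\ Probab.} 39, 2441--2473.

Bonis, T. (2020). Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. {\it Probab.\ Theory Related Fields} 178, 827--860.

Cattaneo, M. D., Feng, Y. and Shigida, B. (2025). Uniform estimation and inference for nonparametric partitioning-based M-estimators. arXiv:2409.05715.

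Fang, X. (2016). A multivariate CLT for bounded decomposable random vectors with the best known rate. {\it J.\ Theoret.\ Probab.} 29, 1510--1523.

Fang, X. and Koike, Y. (2023). From $p$-Wasserstein bounds to moderate deviations. {\it Electron.\ J.\ Probab.} 28. arXiv:2205.13307.

Fang, X., Koike, Y. and Su, Z.-Y. (2026). Martingale central limit theorems in $p$-Wasserstein distance. arXiv:2609.11557.

He, X. and Shao, Q.-M. (2000). On parameters of increasing dimensions. {\it J.\ Multivariate Anal.} 73, 120--135.

Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. Preprint, arXiv:1107.3806.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. {\it J.\ Amer.\ Statist.\ Assoc.} 58, 13--30.

H\"ormann, S. and Kokoszka, P. (2010). Weakly dependent functional data. {\it Ann.\ Statist.} 38, 1845--1884.

Ledoux, M., Nourdin, I. and Peccati, G. (2015). Stein's method, logarithmic Sobolev and transport inequalities. {\it Geom.\ Funct.\ Anal.} 25, 256--306.

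Ledoux, M. and Talagrand, M. (1991). {\it Probability in Banach Spaces}. Springer.

Liu, M., Yang, J. and Zhou, Z. (2025). Wasserstein and convex Gaussian approximations for non-stationary time series of diverging dimensionality. arXiv:2506.08723.

Luo, T. and Zhou, Z. (2026). Simultaneous inference for nonlinear time series, a sieve M-regression approach. arXiv:2605.02253.

Mies, F. and Steland, A. (2023). Sequential Gaussian approximation for nonstationary time series in high dimensions. {\it Bernoulli} 29, 3114--3140.

Niemiro, W. (1992). Asymptotics for M-estimators defined by convex minimization. {\it Ann.\ Statist.} 20, 1514--1533.

Otto, F. and Villani, C. (2000). Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. {\it J.\ Funct.\ Anal.} 173, 361--400.

Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. {\it Ann.\ Probab.} 22, 1679--1706.

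Pollard, D. (1991). Asymptotics for least absolute deviation regression estimators. {\it Econometric Theory} 7, 186--199.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. {\it Found.\ Comput.\ Math.} 12, 389--434.

Wu, W. B. (2005). Nonlinear system theory: another look at dependence. {\it Proc.\ Natl.\ Acad.\ Sci.\ USA} 102, 14150--14154.

Zhang, Y. and Xie, Q. (2026). Gaussian approximation in Wasserstein-$p$: Markovian martingale differences and stochastic approximation. arXiv:2609.09480.
\par}
\end{document}
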